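\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label=\roman*),leftmargin=11mm,itemsep=1mm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bU}{\mathbf U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\mathsf e}
\newcommand{\id}{\mathrm{id}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\ip}[2]{(#1|#2)}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Hopf Ideals from Centralizers and Weights]
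{Hopf Ideals of Quantum Groups at Roots of 1\\ from Centralizers and Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harper and Kerler attach to every Weyl group element a Hopf ideal of a quantum
group at a root of unity, generated by powers of root vectors, and equip the
quotients with partial quasi-$R$-matrices. We give a short proof of their theorem
for all Lie types, for even and odd orders, and over the same minimal ground
rings. We describe the ideals by weight spaces of a centralizer, which shows at
once that they are Hopf ideals and that no reduced word enters. The
pre-triangular structure of the restricted quantum group follows as well. The
only results we quote are the triangular decomposition, the braid group action,
and the PBW theorem over $\Q(q)$.
\end{abstract}

\maketitle

\section{Introduction}

Many non-semisimple invariants in quantum topology are built from
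\emph{restricted quantum groups}. One obtains these from a quantum group $U$ at a
root of unity $\zeta$ by setting the powers $X_\beta=E_\beta^{\ell_\beta}$ and
$Y_\beta=F_\beta^{\ell_\beta}$ of the root vectors to zero, where $\ell_\beta$ is
the order of $\zeta^{\ip\beta\beta}$. Root vectors depend on a reduced word and
have complicated coproducts. It is therefore not obvious that the quotient is a
Hopf algebra, or that it is independent of the word.

Harper and Kerler \cite{HK} prove both facts for a whole family of quotients,
indexed by the Weyl group, and construct partial quasi-$R$-matrices on them. Their
proof starts with an integral PBW theorem, obtained from special orderings and
rank 2 commutation formulae. An intertwining relation is then computed separately
for each value of a Cartan matrix entry \cite[App.~A]{HK}. This relation produces
bi-ideals, which are Hopf ideals by a theorem of Nichols, and word independence
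is reduced to rank 2 by Matsumoto's theorem. The $R$-matrix axioms are
specialized from a completion at generic $q$.

The proof given here rests on a description of the ideals in which no word
appears. The algebra $\cZ^+$ generated by the $X_\beta$ is the centralizer of
$U^-$ in $U^+$, and the ideal for a Weyl group element $s$ is generated by
\begin{equation}\label{eq:Js}
   J_s=\bigoplus_{\mu\notin s(Q^+)}\cZ^+_\mu\,,
\end{equation}
where $Q^+$ is the monoid spanned by the positive roots. The coproduct splits a
weight into two summands. If the sum lies outside the monoid $s(Q^+)$, then so
does one of the summands, and this is why the ideal is a Hopf ideal. The two long
computations of \cite{HK} are replaced by the short proofs of
Proposition~\ref{prop:PBW} and Lemma~\ref{lem:rank1}. We need no rank 2
straightening formulae, case distinctions by Lie type, completions, Hopf
pairings, or structure theory of pointed Hopf algebras.

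Parts of this picture are known. For odd orders the Hopf structure on the power
generators goes back to De Concini, Kac, and Procesi \cite{DK,DKP}. Over an
algebraically closed field of characteristic zero, and for all distinguished
pre-Nichols algebras, Angiono \cite{An} identifies the algebra of power generators
with the common kernel of the skew derivations and obtains from it a Hopf
subalgebra. Propositions~\ref{prop:Z} and~\ref{prop:coprod} are essentially
special cases of his results, and we claim only the direct proofs. Angiono and
Campagnolo \cite{AC} classify graded pre-Nichols algebras of finite
Gelfand--Kirillov dimension by sets of roots closed under sums. A weight argument
related to \eqref{eq:Js} appears for type $\mathsf A$ in \cite[\S7.3]{HK}, where
it follows an explicit computation of coproducts. Losev, Tsymbaliuk, and Vu
\cite{LTV} treat integral PBW bases and Frobenius centers by means of Hopf
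pairings. At generic $q$ the intertwining relations are due to Kirillov and
Reshetikhin \cite{KR} and to Levendorskii and Soibelman \cite{LS}. Other borrowed
ideas are credited where they are used.

\subsection{Organization and Summary of Main Results}
Section~\ref{sec:generic} fixes the notation and proves the PBW theorem over
minimal rings, which is Theorem~1 of \cite{HK}.

Sections~\ref{sec:ideals} and~\ref{subsec:intertw} contain the proof of the main
theorem. It is Theorem~4 of \cite{HK}, together with the refinement to Borel parts
and smaller rings in \cite[\S9.5]{HK}. Let $\e\in\{1,2,3\}$ be the lacing number
of a simple Lie type and let $\zeta$ be a root of unity for which
\[
   \ell=\operatorname{ord}(\zeta^2)>\e\,.
\]
This is the standing hypothesis of \cite[\S6.1]{HK}. It excludes the orders
$1,2,\e,2\e$ of $\zeta$, and order $4$ in type $\mathsf G_2$, for which the ground
rings of \cite{HK} are not defined. Our ground ring is any subring
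$R\subseteq\Q(\zeta)$ that contains $\zeta$ and $1/[\e]!$. Statements about the
full algebra $U$ also require $(\zeta-\zeta^{-1})^{-1}\in R$. The ring
$\Z[\zeta,1/\ell]$ meets all of these conditions. We write $\cN(s)$ for the
inversion set of $s$, $\leq_R$ for the weak right order, and
$\Delta^t=\Gamma_t^{\otimes2}\circ\Delta\circ\Gamma_t^{-1}$ for the coproduct
conjugated by a braid automorphism.

\begin{Thm}\label{Thm:main}
Let $s$ be a Weyl group element, and form the $X_\beta$ and $Y_\beta$ with
$\beta\in\cN(s)$ from any reduced word for $s$.
\begin{enumerate}
\item The $X_\beta$ generate a Hopf ideal of $U^{\geq0}$ and a Hopf ideal $I_s^+$
of $U$. The $Y_\beta$ generate a Hopf ideal of $U^{\leq0}$ and a Hopf ideal
$I_s^-$ of $U$. All four depend only on $s$. In particular, so do the Hopf ideals
$I_s^++I_{s'}^-$ (for fixed $s'$) and the Hopf algebra $U^{[s]}=U/(I_s^++I_s^-)$.
\item In any PBW basis of $U$, the elements whose $E_\beta$- and
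$F_\beta$-exponents are less than $\ell_\beta$ for all $\beta\in\cN(s)$ form an
$R$-basis of $U^{[s]}$.
\item Suppose $1/\ell\in R$ and let $u$ be a reduced word for some $t\leq_Rs$. Then
$\Delta^t$ descends to $U^{[s]}$, the partial quasi-$R$-matrix $\cP_u$ of
\eqref{eq:P} is invertible in $(U^{[s]})^{\otimes2}$, and
\[
   \Delta^t(x)\,\cP_u=\cP_u\,\Delta(x)\qquad\text{for all }x\in U^{[s]}.
\]
\end{enumerate}
\end{Thm}

In Section~\ref{subsec:rest} we pass to the longest element $s_\bullet$ and
deduce Theorem~5 of \cite{HK}. Following Tanisaki \cite{Ta92}, let $\cT$ be the
automorphism of $U\otimes U$ given by $\cT(x\otimes y)=xK^{-\nu}\otimes K^{-\mu}y$
for $x$ of weight $\mu$ and $y$ of weight $\nu$.

\begin{Thm}\label{Thm:rest}
Let $R=\Z[\zeta,1/\ell]$ and $\bar U=U^{[s_\bullet]}$. The element
$\cP=\cP_z\in\bar U^{\otimes2}$ is the same for all reduced words $z$ of
$s_\bullet$, and $(\bar U,\cP,\cT)$ is pre-triangular. That is, $\cP$ is
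invertible and
\begin{gather}
   \cP\,\Delta(x)=\cT(\Delta^{\opp}(x))\,\cP\qquad(x\in\bar U),\label{eq:T1}\\
   (\Delta\otimes\id)(\cP)=\cT_{23}(\cP_{13})\,\cP_{23}\,,\qquad
   (\id\otimes\Delta)(\cP)=\cT_{12}(\cP_{13})\,\cP_{12}\,.\label{eq:T2}
\end{gather}
The algebras $\bar U^\pm$ are free of rank $\prod_{\beta>0}\ell_\beta$, and
$\bar U^0=U^0$. The Artin group action and all (anti)automorphisms of
\cite[\S4]{HK} descend to $\bar U$.
\end{Thm}

The explicit coordinate ring computations for types $\mathsf A_n$ and
$\mathsf B_2$ in \cite[\S\S7--8]{HK} are separate results, which we neither use nor
reprove.

\section{Quantum Groups at Generic $q$}\label{sec:generic}

This section sets up the algebras and their automorphisms, lists the results we
quote, and derives the integral PBW theorem from them.

\subsection{Generators, Relations, and Automorphisms}
Let $\Phi$ be an irreducible root system with simple roots $\alpha_i$ and root
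lattice $Q$. Normalize the invariant form so that $d_\beta=\ip\beta\beta/2$ is $1$
for short roots, and put $\e=\max_\beta d_\beta$ and
$a_{ij}=\ip{\alpha_i}{\alpha_j}/d_i$. Set $q_\beta=q^{d_\beta}$ and
$[n]_\beta=(q_\beta^n-q_\beta^{-n})/(q_\beta-q_\beta^{-1})$. A subscript $i$
abbreviates $\alpha_i$, and $[n]$ refers to a short root.

The $\Q(q)$-algebra $\bU$ has generators $E_i$, $F_i$, and $K^\mu$ $(\mu\in Q)$, of
weights $\alpha_i$, $-\alpha_i$, and $0$. The $K^\mu$ multiply as in the group $Q$,
and we write $K_i=K^{\alpha_i}$. The remaining relations are the quantum Serre
relations and
\[
   K^\mu y=q^{\ip\mu\nu}yK^\mu\quad(y\text{ of weight }\nu),\qquad
   [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}\,.
\]
The $K^\mu$ are group-like, $\Delta(E_i)=E_i\otimes K_i+1\otimes E_i$, and
$\Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i$.

We use three involutions, all of which invert the $K^\mu$. The automorphism $\Pi$
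exchanges $E_i$ and $F_i$. The anti-automorphism $\mho$ fixes $E_i$ and $F_i$. The
anti-automorphism $\Omega$ exchanges $E_i$ and $F_i$ and inverts $q$. If
$\Pi^\#(x\otimes y)=\Pi(y)\otimes\Pi(x)$, then $\Pi^\#\circ\Delta=\Delta\circ\Pi$.

For $y$ of weight $\mu$ put $\partial_i(y)=q^{\ip{\alpha_i}\mu}E_iy-yE_i$. Induction
on $n$ gives
\begin{equation}\label{eq:ad}
   \partial_i^n(E_j)=\sum_{m=0}^n(-1)^{n-m}q_i^{m(n-1+a_{ij})}
   \qbin nm_iE_i^mE_jE_i^{n-m}\,.
\end{equation}
Thus the Serre relation reads $\partial_i^{1-a_{ij}}(E_j)=0$ for $j\neq i$. The
braid automorphisms of \cite{HK} are given by $\Gamma_i(K^\mu)=K^{s_i(\mu)}$ and
\begin{equation}\label{eq:Gamma}
\begin{aligned}
   \Gamma_i(E_i)&=-K_i^{-1}F_i\,, &\qquad
   \Gamma_i(E_j)&=\partial_i^{-a_{ij}}(E_j)\big/[-a_{ij}]_i!\,,\\
   \Gamma_i(F_i)&=-E_iK_i\,, &
   \Gamma_i(F_j)&=(-q_i)^{-a_{ij}}\,\Pi\Gamma_i(E_j)\qquad(j\neq i).
\end{aligned}
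\end{equation}
They are the inverses of the automorphisms $T_i$ of \cite{Lu90}, and agree with
the $T'_{i,-1}$ of \cite{Lu93} up to a sign on each weight space.

For a reduced word $(i_1,\dots,i_L)$ of $s$, put $t_k=s_{i_1}\cdots s_{i_k}$ and
$\Gamma_{t_k}=\Gamma_{i_1}\cdots\Gamma_{i_k}$. The roots
$\beta_k=t_{k-1}(\alpha_{i_k})$ enumerate $\cN(s)=\Phi^+\cap s(\Phi^-)$, and the
root vectors are
\[
   E_{\beta_k}=\Gamma_{t_{k-1}}(E_{i_k})\,,\qquad
   F_{\beta_k}=\Gamma_{t_{k-1}}(F_{i_k})\,.
\]
Every reduced word extends to a \emph{maximal word}, meaning a reduced word
$(i_1,\dots,i_N)$ for $s_\bullet$. For a maximal word and $\psi\in\Z_{\geq0}^N$ we
put $E^\psi=E_{\beta_1}^{\psi_1}\cdots E_{\beta_N}^{\psi_N}$, and similarly
$F^\psi$. The following textbook facts are all that we quote.

\begin{thm}[{\cite[\S3]{Lu90}, \cite[Ch.~3, 37, 39, 40]{Lu93}; see also
\cite[Ch.~4, 8]{Ja}}]\label{thm:quoted}\leavevmode
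\begin{enumerate}
\item Multiplication $\bU^+\otimes\bU^0\otimes\bU^-\to\bU$ is bijective, and the
$K^\mu$ are a basis of $\bU^0$.
\item The $\Gamma_i$ are algebra automorphisms that satisfy the braid relations,
and $\Gamma_i^{-1}=\mho\Gamma_i\mho$.
\item For every maximal word, the $E_\beta$ lie in $\bU^+$ and the $E^\psi$ are a
basis of $\bU^+$ over $\Q(q)$.
\end{enumerate}
\end{thm}

On generators one checks that $\Omega$ commutes with $\Gamma_i$ and that
\begin{equation}\label{eq:PiGamma}
   \Gamma_i\Pi(y)=(-q_i)^{-\ip{\alpha_i}\mu/d_i}\,\Pi\Gamma_i(y)
   \qquad\text{for $y$ of weight $\mu$.}
\end{equation}
Hence $\Omega(E_\beta)=F_\beta$ and $\Pi(E_\beta)\in\pm q^{\Z}F_\beta$. We also need
the rank 1 formula
\begin{equation}\label{eq:sl2}
   [E_\beta^n,F_\beta]=[n]_\beta\,E_\beta^{n-1}\,
   \frac{q_\beta^{n-1}K^\beta-q_\beta^{1-n}K^{-\beta}}{q_\beta-q_\beta^{-1}}\,,
\end{equation}
which follows by induction for simple roots and then by applying the $\Gamma_i$.

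\subsection{PBW Bases over Minimal Rings}
Let $\Lambda=\Z[q^{\pm1},1/[\e]!]$ and $\Lambda'=\Lambda[(q-q^{-1})^{-1}]$. Denote
by $U_q^\pm$, $U_q^0$, $U_q^{\geq0}$, and $U_q^{\leq0}$ the $\Lambda$-subalgebras of
$\bU$ with the usual generators. Denote by $U_q$ the $\Lambda'$-subalgebra generated
by all $E_i,F_i,K^\mu$. The denominators in \eqref{eq:Gamma} are units of $\Lambda$,
so $U_q$ is stable under the $\Gamma_i^{\pm1}$.

\begin{rem}
As in \cite[Theorem~1]{HK}, these are subalgebras of $\bU$. They should not be
defined by generators and relations over $\Lambda$. In type $\mathsf A_3$ at
$q^2=-1$, for example, the Serre relations alone leave dimension $6$ in weight
$\alpha_1+2\alpha_2+\alpha_3$, where there are only $5$ PBW monomials.
\end{rem}

\begin{prop}\label{prop:PBW}
For every maximal word, the $E^\psi$ are a $\Lambda$-basis of $U_q^+$.
\end{prop}

\begin{proof}
Consider the Verma module with generator $v$, where $F_jv=0$ and $K^\mu v=v$. The map
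$x\mapsto xv$ is injective on $\bU^+$. Since $[E_j,F_j]$ acts on weight vectors by
quantum integers, $U_q^+v$ is stable under the $\Lambda$-algebra generated by the
$E_j,F_j,K^\mu$. That algebra is $\Gamma_i$-stable, so it contains $E_\beta$. Thus
$E_\beta v\in U_q^+v$, and so $E_\beta\in U_q^+$. By Theorem~\ref{thm:quoted} it
remains to show that the $E^\psi$ span.

Let $C$ be the $\Lambda$-algebra generated by all $K^\mu$ and
$(K^\mu-K^{-\mu})/(q-q^{-1})$. Then
\[
   \Gamma_i(C)=C,\qquad CF_i=F_iC,\qquad [E_j,F_i]\in C,\qquad Cv=\Lambda v.
\]
Let $B$ be the algebra generated by $C$ and the $E_j$. We have
$BF_i\subseteq F_iB+B$, so $\sum_nF_i^nB$ is an algebra. It contains
$\Gamma_i^{-1}(E_i)=-F_iK_i$, as well as $\Gamma_i^{-1}(E_j)\in U_q^+$ for $j\neq i$.
Hence it contains $\Gamma_i^{-1}(B)$, and applying $\Gamma_i$ gives
\[
   B\subseteq\sum_nE_i^n\,\Gamma_i(B)\,.
\]
It follows that $\Gamma_{t_{k-1}}(B)\subseteq\sum_nE_{\beta_k}^n\Gamma_{t_k}(B)$ for
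each $k$, and therefore $B\subseteq\sum_\psi E^\psi\,\Gamma_{s_\bullet}(B)$. Each
$\Gamma_{s_\bullet}(E_j)$ has negative weight and thus kills $v$. So
$\Gamma_{s_\bullet}(B)v=\Lambda v$, and $U_q^+v\subseteq\sum_\psi\Lambda E^\psi v$.
\end{proof}

Applying $\Pi$ and $\Omega$, we obtain bases of $U_q^+$ and $U_q^-$ with either
direction of multiplication. The defining relations and Theorem~\ref{thm:quoted}
then show that the $E^\psi K^\mu$ are a $\Lambda$-basis of $U_q^{\geq0}$ and that the
$E^\psi K^\mu F^\phi$ are a $\Lambda'$-basis of $U_q$. The two words, the two
directions, and the order of the three factors may be chosen freely. We call any such
basis a \emph{PBW basis}.

\section{Power Generators and Hopf Ideals}\label{sec:ideals}

We now specialize to $\zeta$, identify the algebra of power generators with a
centralizer, and prove the first two parts of Theorem~\ref{Thm:main}.

\subsection{Specialization and Skew-Commutation}
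Let $U$, $U^\pm$, $U^0$, $U^{\geq0}$, and $U^{\leq0}$ be obtained by extending scalars
along $q\mapsto\zeta\in R$. They inherit the PBW bases, and so they embed in the
algebra $U$ over $\Q(\zeta)$. We work over this field unless $R$ is mentioned. Put
$\zeta_\beta=\zeta^{d_\beta}$ and let $\ell_\beta$ be the order of $\zeta_\beta^2$. Then
$[n]_\beta=0$ exactly when $\ell_\beta\mid n$. The hypothesis $\ell>\e$ implies
$\ell_i\geq2$, and also $\ell_i>-a_{ij}$, because $-a_{ij}>1$ forces $\alpha_i$ to be
short.

Fix a maximal word and set $X_\beta=E_\beta^{\ell_\beta}$ and
$Y_\beta=F_\beta^{\ell_\beta}$. The next lemma is proved by the argument of \cite{DK},
with signs recorded by the grading of \cite[\S4.1]{HK}. Give $E_j$ and $K_j$
\emph{parity} $\alpha_j\in Q/2Q$, and give $F_j$ parity $0$. This defines a grading of
$U$, on which $\Gamma_i$ acts through $s_i$ by \eqref{eq:Gamma}.

\begin{lem}\label{lem:skew}
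If $y\in U$ has parity $\nu$, then
$X_\beta y=\zeta^{\ell_\beta\ip\beta\nu}\,yX_\beta=\pm yX_\beta$. In particular,
$X_\beta$ commutes with $U^-$.
\end{lem}

\begin{proof}
The factor is a sign that depends only on $\nu$ modulo $2Q$, since
$\zeta_\beta^{\ell_\beta}=\pm1$ and $d_\beta$ divides $\ip\beta\nu$. Using the
$\Gamma_i$, we may assume that $\beta=\alpha_i$ and that $y$ is a generator. The cases
$y=K^\mu$, $E_i$, and $F_j$ with $j\neq i$ are clear, and $y=F_i$ is \eqref{eq:sl2}.
For $y=E_j$ with $j\neq i$, the Serre relation gives $\partial_i^{\ell_i}(E_j)=0$. Only
the two outer terms of \eqref{eq:ad} survive for $n=\ell_i$. Because
$\zeta_i^{\ell_i(\ell_i-1)}=(-1)^{\ell_i-1}$, they give
$\zeta_i^{\ell_ia_{ij}}X_iE_j=E_jX_i$.
\end{proof}

By applying $\Pi$ we see that $Y_\beta$ also commutes up to sign with the $K^\mu$ and
with all root vectors. So multiplication of a PBW monomial by $X_\beta$ or $Y_\beta$
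raises one exponent by $\ell_\beta$, up to sign. This proves the following.

\begin{cor}\label{cor:basis}
Let $A,A'\subseteq\Phi^+$. Over any $R$, the ideal of $U$ generated by the $X_\alpha$
$(\alpha\in A)$ and the $Y_\beta$ $(\beta\in A')$ is spanned by those PBW monomials in
which some $E_\alpha$ with $\alpha\in A$ has exponent at least $\ell_\alpha$, or some
$F_\beta$ with $\beta\in A'$ has exponent at least $\ell_\beta$. The analogous
statements hold in $U^{\geq0}$ and $U^{\leq0}$.
\end{cor}

Likewise, the algebra $\cZ^+$ generated by the $X_\beta$ is spanned by the $E^\psi$
with $\ell_{\beta_k}\mid\psi_k$ for all $k$.

\subsection{The Centralizer of $U^-$}
For $x\in U^+$ we can write uniquely
\[
   [x,F_j]=\frac{D_j^+x-D_j^-x}{\zeta_j-\zeta_j^{-1}}
   \qquad\text{with}\quad D_j^\pm x\in U^+K_j^{\pm1}\,.
\]
The maps $D_j^\pm:U^+\to U$ are derivations. They satisfy
$D_j^\pm(E_i)=\delta_{ij}K_j^{\pm1}$ and $\mho D_j^\pm=D_j^\mp\mho$.

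Let $p:U\to U^{\geq0}$ be the projection along the left ideal $\sum_jUF_j$. It is
left $U^{\geq0}$-linear, and $p(ab)=p(a\,p(b))$. Write $p(y)=\sum_\nu p_\nu(y)K^\nu$
with $p_\nu(y)\in U^+$. We compute the extreme coefficient $p_{-\beta}(F_\beta x)$ in
two ways. A similar extreme coefficient is used in \cite{Ta15} to study the Drinfeld
pairing.

\begin{lem}\label{lem:lead}
Let $\beta=\beta_k$.
\begin{enumerate}
\item If $x\in U^+$ and $D_j^-x=0$ for all $j$, then $p_{-\beta}(F_\beta x)=0$.
\item If $\ell_{\beta_m}\mid\psi_m$ for all $m<k$, then
$p_{-\beta}(F_\beta E^\psi)=c\,[\psi_k]_\beta\,E^{\psi-\epsilon_k}$ with a scalar
$c\neq0$. Here $\epsilon_k$ is the $k$-th unit vector, and the right side is $0$ if
$\psi_k=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $y\in U^+$ we have $p(F_jyK^\mu)=(D_j^-y-D_j^+y)K^\mu/(\zeta_j-\zeta_j^{-1})$. So
each factor of a product of $F_j$'s changes the exponent of $K$ by $\pm\alpha_j$. If the
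product has weight $-\beta$, the exponent $-\beta$ is reached only by taking the term
$D_j^-$ at every step. This proves i).

For ii) put $t=t_k$. We first show that
\begin{equation}\label{eq:pGamma}
   p(\Gamma_t(U^+))\subseteq U^+\,.
\end{equation}
Extend $(i_{k+1},\dots,i_N)$ to a maximal word. The automorphism $\Gamma_t$ takes its
first $N-k$ root vectors to $E_{\beta_{k+1}},\dots,E_{\beta_N}$. It takes the last $k$
to elements of negative weight, since $t$ makes exactly $k$ positive roots negative.
Such elements lie in $\sum_jUF_j$. Hence $\Gamma_t$ maps each ordered monomial for this
word into $U^+$ or into $\sum_jUF_j$, which gives \eqref{eq:pGamma}.

Now write $E^\psi=aE_\beta^ny$, where $n=\psi_k$, the factor $a\in\cZ^+$ collects the
earlier root vectors, and $y\in\Gamma_t(U^+)$ collects the later ones. By
Lemma~\ref{lem:skew},
\[
   F_\beta E^\psi=-a\,[E_\beta^n,F_\beta]\,y+aE_\beta^n\,F_\beta y\,.
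\]
From $F_{i_k}=-K_{i_k}\Gamma_{i_k}(E_{i_k})$ we get $F_\beta=-K^\beta\Gamma_t(E_{i_k})$,
so $F_\beta y\in K^\beta\Gamma_t(U^+)$. By \eqref{eq:pGamma} the second summand
therefore contributes only to $p_\beta$. The first summand gives the stated value by
\eqref{eq:sl2}.
\end{proof}

\begin{prop}\label{prop:Z}
We have $\cZ^+=\bigcap_j\ker D_j^-=\bigcap_j\ker D_j^+$. Thus $\cZ^+$ is the centralizer
of $U^-$ in $U^+$. It is $\mho$-stable and independent of the maximal word.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:skew}, $\cZ^+$ lies in both intersections. Suppose
$x=\sum c_\psi E^\psi$ is killed by all $D_j^-$ but is not in $\cZ^+$. Take the least $k$
for which $\ell_{\beta_k}\nmid\psi_k$ for some $\psi$ with $c_\psi\neq0$. For
$\beta=\beta_k$, part ii) of Lemma~\ref{lem:lead} shows that
$p_{-\beta}(F_\beta x)\neq0$, which contradicts part i). Hence
$\cZ^+=\bigcap_j\ker D_j^-\subseteq\bigcap_j\ker D_j^+$. The inclusion is an equality
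because $\mho$ exchanges the two intersections.
\end{proof}

In type $\mathsf G_2$ only $s_\bullet$ has more than one reduced word, so this also
confirms the word independence conjectured in \cite[\S6.4]{HK}.

\begin{prop}\label{prop:coprod}
For every weight $\mu$,
\[
   \Delta(\cZ^+_\mu)\subseteq\sum_\nu\cZ^+_\nu\otimes K^\nu\cZ^+_{\mu-\nu}
   \qquad\text{and}\qquad S(\cZ^+_\mu)=\cZ^+_\mu K^{-\mu}\,.
\]
\end{prop}

\begin{proof}
The maps $(D_j^+\otimes\id)\circ\Delta$ and $\Delta\circ D_j^+$ agree on the $E_i$, and
both are derivations along $\Delta$. So they agree on $U^+$. For $x\in\cZ^+_\mu$,
Proposition~\ref{prop:Z} therefore allows us to write
\[
   \Delta(x)=\sum_ra_r\otimes K^{\nu_r}b_r
\]
with linearly independent $a_r\in\cZ^+_{\nu_r}$ and with $b_r\in U^+_{\mu-\nu_r}$. This
element commutes with $\Delta(F_j)$ and with $F_j\otimes1$, hence with their difference
$K_j^{-1}\otimes F_j$. Each $a_r\otimes K^{\nu_r}$ commutes with $K_j^{-1}\otimes F_j$ as
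well. It follows that $[b_r,F_j]=0$ for all $j$, so $b_r\in\cZ^+$.

Finally, $S(E_j)=-E_jK_j^{-1}$ implies that $S(x)=c_\mu\,\mho(x)K^{-\mu}$ on $U^+_\mu$,
with a nonzero scalar $c_\mu$. Since $\cZ^+$ is $\mho$-stable, the second claim follows.
\end{proof}

\subsection{Hopf Ideals from Weights}
The space $J_s$ of \eqref{eq:Js} depends only on $s$, by Proposition~\ref{prop:Z}.

\begin{proof}[Proof of Theorem~\ref{Thm:main}, parts i) and ii)]
Take any maximal word, for instance one that extends the given word for $s$. A positive
root lies in $s(Q^+)$ exactly when it is not in $\cN(s)$. So $J_s$ contains the $X_\beta$
with $\beta\in\cN(s)$, while every monomial in the other power generators has weight in
$s(Q^+)$. Hence $J_s$ and the $X_\beta$ with $\beta\in\cN(s)$ generate the same ideal $I$,
either in $U^{\geq0}$ or in $U$. This proves word independence.

If $\mu\notin s(Q^+)$, then $\nu$ and $\mu-\nu$ cannot both lie in $s(Q^+)$. By
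Proposition~\ref{prop:coprod} we get
\[
   \Delta(J_s)\subseteq J_s\otimes U^{\geq0}+U^{\geq0}\otimes U^0J_s
   \qquad\text{and}\qquad S(I)=I\,.
\]
Also $\varepsilon(J_s)=0$, because $0\in s(Q^+)$. Thus $I$ is a Hopf ideal. The statements
about the $Y_\beta$ follow by applying $\Pi$, which reverses the coproduct and inverts the
antipode.

Now consider a ground ring $R$. By Corollary~\ref{cor:basis}, each of our ideals is spanned
by the same subset of a PBW basis over $R$ as over $\Q(\zeta)$. The same is then true of
$I\otimes U+U\otimes I$ and of its Borel analog. So the ideals over $R$ are obtained by
intersecting with the $R$-forms, and they are word independent Hopf ideals as well. Since the
maximal word was arbitrary, part ii) is Corollary~\ref{cor:basis} with $A=A'=\cN(s)$.
\end{proof}

\section{Quasi-$R$-Matrices}\label{sec:R}

This section completes the proof of Theorem~\ref{Thm:main} and then specializes to the longest
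element. For a reduced word $u=(i_1,\dots,i_L)$ define
\begin{equation}\label{eq:P}
   \cP_u=\cP_{\beta_L}\cdots\cP_{\beta_1}\,,\qquad
   \cP_\beta=\sum_{n=0}^{\ell_\beta-1}
   \frac{\zeta_\beta^{n(n-1)/2}(\zeta_\beta-\zeta_\beta^{-1})^n}{[n]_\beta!}\,
   E_\beta^n\otimes F_\beta^n\,.
\end{equation}
The coefficients lie in $\Z[\zeta,1/\ell]$, since $1-\xi$ divides $\ell$ for every $\ell$-th
root of unity $\xi\neq1$. The quotients $U^{[s]}$ are free over $R$, so it suffices to prove
identities over $\Q(\zeta)$. By \eqref{eq:PiGamma}, the automorphism $\Pi^\#$ fixes each
$\cP_\beta$.

\subsection{Intertwining Relations}\label{subsec:intertw}
The following lemma takes the place of \cite[App.~A]{HK}. The idea is to carry both coproducts
through the $q$-commutators in \eqref{eq:Gamma} without expanding them.

\begin{lem}\label{lem:rank1}
For all $x\in U$ we have $\Delta^{s_i}(x)\,\cP_i\equiv\cP_i\,\Delta(x)$ modulo the ideal
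generated by $X_i\otimes1$ and $1\otimes Y_i$.
\end{lem}

\begin{proof}
Write $E,F,K,\partial$ for $E_i,F_i,K_i,\partial_i$. The elements $x$ that satisfy the
congruence form a subalgebra containing the $K^\mu$. We have
$\Pi^\#\circ\Delta^{s_i}=\Delta^{s_i}\circ\Pi$, because the scalars in \eqref{eq:PiGamma}
cancel when $\Delta$ is conjugated. So this subalgebra is $\Pi$-stable. The images of the
generators under $\Gamma_i$ generate $U$, and thus it suffices to treat $x=E$ and
$x=\Gamma_i(E_j)$ for $j\neq i$.

From $\Gamma_i^{-1}(E)=-FK$ we find $\Delta^{s_i}(E)=E\otimes K^{-1}+1\otimes E$. Let
$\cP^{(n)}=c_nE^n\otimes F^n$ be the $n$-th term of $\cP_i$. The image of \eqref{eq:sl2} under
$\Pi$ gives, for $n\leq\ell_i-2$,
\[
   [1\otimes E,\cP^{(n+1)}]=c_nE^{n+1}\otimes F^n(K-\zeta_i^{2n}K^{-1})
   =\cP^{(n)}(E\otimes K)-(E\otimes K^{-1})\cP^{(n)}\,.
\]
For $n=\ell_i-1$ the last expression is a multiple of $X_i\otimes1$. Summing over $n$ settles
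the case $x=E$.

For $W\in U\otimes U$ of total weight $\mu$ put $c=\zeta^{\ip{\alpha_i}\mu}$ and
\[
   d(W)=c\,\Delta(E)W-W\Delta(E)\,,\qquad
   \bar d(W)=c\,\Delta^{s_i}(E)W-W\Delta^{s_i}(E)\,.
\]
Then $\Delta\circ\partial=d\circ\Delta$. By the case $x=E$, a congruence
$\cP_iW\equiv W'\cP_i$ between elements of the same weight implies
$\cP_i\,d(W)\equiv\bar d(W')\,\cP_i$. For $y\in U$ of weight $\mu$ we have $K^\mu E=cEK^\mu$ and
$cK^{-1}y=yK^{-1}$. These relations cancel two of the four terms in each of
\begin{equation}\label{eq:cancel}
   d(y\otimes K^\mu)=\partial(y)\otimes K^{\mu+\alpha_i}\,,\qquad
   \bar d(1\otimes y)=1\otimes\partial(y)\,.
\end{equation}

Now let $a=-a_{ij}$ and $x=\partial^a(E_j)=[a]_i!\,\Gamma_i(E_j)$, which has weight
$\mu=s_i(\alpha_j)$. The first identity in \eqref{eq:cancel} gives
\[
   \Delta(x)=x\otimes K^\mu+d^{\,a}(1\otimes E_j)\,.
\]
By the Serre relation $\partial(x)=0$, the element $x\otimes K^\mu$ commutes with $E\otimes F$
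and hence with $\cP_i$. The element $1\otimes E_j$ commutes with $\cP_i$ as well. Therefore
\[
   \cP_i\,\Delta(x)\equiv\bigl(x\otimes K^\mu+\bar d^{\,a}(1\otimes E_j)\bigr)\cP_i
   =(x\otimes K^\mu+1\otimes x)\,\cP_i=\Delta^{s_i}(x)\,\cP_i\,.\qedhere
\]
\end{proof}

The passage to longer words is the usual induction, as in \cite{KR,LS} and \cite[\S9.5]{HK}.

\begin{proof}[Proof of Theorem~\ref{Thm:main}, part iii)]
Evaluate Lemma~\ref{lem:rank1} for $i=i_k$ at $\Gamma_{t_{k-1}}^{-1}(x)$ and apply
$\Gamma_{t_{k-1}}^{\otimes2}$. This gives
\[
   \Delta^{t_k}(x)\,\cP_{\beta_k}\equiv\cP_{\beta_k}\,\Delta^{t_{k-1}}(x)
\]
modulo $X_{\beta_k}\otimes1$ and $1\otimes Y_{\beta_k}$. Since $u$ extends to a reduced word for
$s$, part i) shows that $X_{\beta_k}$ and $Y_{\beta_k}$ vanish in $U^{[s]}$. Combining these
relations for $k=1,\dots,L$ yields $\Delta^t(x)\cP_u=\cP_u\Delta(x)$ in $(U^{[s]})^{\otimes2}$
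for all $x\in U$. There each $\cP_{\beta_k}-1$ is nilpotent, so $\cP_u$ is invertible over $R$.
Hence $\Delta^t$ is conjugate to $\Delta$ in the quotient, and it descends because $\Delta$ does.
\end{proof}

\subsection{The Restricted Quantum Group}\label{subsec:rest}
Let $I_\bullet$ be the kernel of $U\to\bar U=U^{[s_\bullet]}$. Lemma~\ref{lem:lead} allows us
to run Lusztig's uniqueness argument \cite[Theorem~4.1.2]{Lu93} directly in $\bar U$.

\begin{lem}\label{lem:unique}
Let $m\geq1$ and $a_j,b_j\in\bar U^{\otimes m}\otimes\bar U^0$. An element
$\Xi\in\bar U^{\otimes m}\otimes\bar U^-$ that satisfies
\begin{equation}\label{eq:Xi}
   \Xi\,(a_j+1\otimes E_j)=(b_j+1\otimes E_j)\,\Xi\qquad\text{for all }j
\end{equation}
is determined by its component in $\bar U^{\otimes m}\otimes1$.
\end{lem}

\begin{proof}
We first show that only scalars in $\bar U^+$ commute with all $F_j$. Let $x$ be a non-scalar
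combination of monomials $E^\psi$ with $\psi_r<\ell_{\beta_r}$ for all $r$. Let $\beta$ be the
first root whose root vector occurs in $x$. By part ii) of Lemma~\ref{lem:lead},
$p_{-\beta}([F_\beta,x])=p_{-\beta}(F_\beta x)$ is a nonzero combination of such monomials.
Corollary~\ref{cor:basis} shows that $p_{-\beta}(I_\bullet)\subseteq I_\bullet$, and so
$[F_\beta,x]\notin I_\bullet$. This proves the claim. By applying $\Pi$, only scalars in
$\bar U^-$ commute with all $E_j$.

Let $\Xi_n$ be the component of $\Xi$ whose last factor has a weight of height $-n$. Equation
\eqref{eq:Xi} says that $[1\otimes E_j,\Xi_n]=\Xi_{n-1}a_j-b_j\Xi_{n-1}$. If $\Xi_0=0$, then
induction on $n$ gives $\Xi_n=0$ for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:rest}]
The statements about $\bar U^\pm$, $\bar U^0$, and invertibility are part of
Theorem~\ref{Thm:main}.

Fix $i$, let $t=s_is_\bullet$ with reduced word $u$, and define $j$ by $t(\alpha_j)=\alpha_i$.
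Both $(i,u)$ and $(u,j)$ are maximal words. The last root vectors $\Gamma_t(E_j)$ and
$\Gamma_t(F_j)$ of $(u,j)$ have weights $\pm\alpha_i$, so they are nonzero multiples of $E_i$ and
$F_i$. Hence $\Delta^t=\Delta$ on the subalgebra generated by $E_i$, $F_i$, and $U^0$. Since
$\Gamma_{s_\bullet}=\Gamma_i\Gamma_t$, we have $\Delta^{s_\bullet}=\Delta^{s_i}$ on this
subalgebra. That is,
\[
   \Delta^{s_\bullet}(E_i)=E_i\otimes K_i^{-1}+1\otimes E_i\,,\qquad
   \Delta^{s_\bullet}(F_i)=F_i\otimes1+K_i\otimes F_i\,.
\]
Thus $\Delta^{s_\bullet}=\cT\circ\Delta^{\opp}$, and \eqref{eq:T1} is part iii) of
Theorem~\ref{Thm:main}.

In particular, every $\cP_z$ solves \eqref{eq:Xi} for $a_j=E_j\otimes K_j$ and
$b_j=E_j\otimes K_j^{-1}$. By Lemma~\ref{lem:unique}, $\cP_z$ does not depend on $z$.

For \eqref{eq:T2} take $m=2$ and $a_j=\Delta(E_j)\otimes K_j$, $b_j=\Delta(E_j)\otimes K_j^{-1}$.
Then $(\Delta\otimes\id)(\cP)$ solves \eqref{eq:Xi}. Put $\cP'=\cT_{23}(\cP_{13})$ and omit the
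index $j$. We have
\begin{align*}
   \cP_{23}\,(1\otimes E\otimes K+1\otimes1\otimes E)
     &=(1\otimes E\otimes K^{-1}+1\otimes1\otimes E)\,\cP_{23}\,,\\
   \cP'\,(E\otimes K\otimes K+1\otimes1\otimes E)
     &=(E\otimes K\otimes K^{-1}+1\otimes1\otimes E)\,\cP'\,.
\end{align*}
The first line is \eqref{eq:T1} for $x=E$ in the factors $2,3$. The second is the same relation in
the factors $1,3$, multiplied by $1\otimes K\otimes1$ and transformed by $\cT_{23}$. Moreover,
$\cP_{23}$ commutes with $E\otimes K\otimes K$, and $\cP'$ commutes with
$1\otimes E\otimes K^{-1}=\cT_{23}(1\otimes E\otimes1)$. So $\cP'\cP_{23}$ solves \eqref{eq:Xi} as
well. Both solutions have component $1$ in $\bar U^{\otimes2}\otimes1$, which proves the first
identity in \eqref{eq:T2}. The second follows by applying $\Pi^{\otimes3}$ and reversing the
factors, since $\Pi^\#$ fixes $\cP$ and commutes with $\cT$.

It remains to consider the symmetries. The ideal $I_\bullet$ is generated by the components of
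nonzero weight in the centralizers $\cZ^+$ and $\cZ^-=\Pi(\cZ^+)$. It is therefore stable under
$\Pi$, $\Omega$, $\mho$, and the diagram automorphisms. It is also stable under any automorphism
that multiplies each weight space by a unit of $U^0$, which covers the Che transformations of
\cite[\S4.2]{HK}. For the Artin group we argue as in \cite[\S6.4]{HK}. The automorphism $\Gamma_i$
maps the power generators of $(u,j)$, except for the last ones, to power generators of $(i,u)$. The
last ones are multiples of $X_i$ and $Y_i$, and these go to multiples of $K_i^{-\ell_i}Y_i$ and
$X_iK_i^{\ell_i}$. So $\Gamma_i$ preserves $I_\bullet$, and so does
$\Gamma_i^{-1}=\mho\Gamma_i\mho$. The other (anti)automorphisms of \cite[\S4]{HK} are composites of
those listed.
\end{proof}

Nothing changes if the root vectors are built from the $T_i=\mho\Gamma_i\mho$ instead. They become
$\mho(E_\beta)$ and $\mho(F_\beta)$, and $J_s$ is $\mho$-stable. Also $\mho^{\otimes2}(\cP)=\cP$,
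because both elements solve the same equation \eqref{eq:Xi}.

\end{document}
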